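\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Division algebra packings through the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gargava proved that a finite group $G_0$ of units in an order of a rational
division algebra $D$ gives a lattice packing of efficiency at least
$2^{-d}\#G_0$ in dimension $d=2\dim_{\Q}D$. We give a self-contained proof of
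about a page. The ratios $xy^{-1}$ of the integral points $(x,y)$ of a long
ellipsoidal shell are too few to fill all residue classes modulo a suitable
integer, and any class that they miss defines the required lattice.

The proof needs no mean value formula, no structure theory of algebras or orders,
no prime ideals and no compactness theorem. It applies to every order in every
finite-dimensional rational division algebra, and it gives a strict inequality.
\end{abstract}

\tableofcontents

\section*{Introduction}

Consider a $d$-dimensional Euclidean space $V$ with Lebesgue measure $\mu$, and
write $B_R$ for the open ball of radius $R$ about the origin. A lattice
$\Lambda\subseteq V$ is the $\Z$-span of a basis of $V$. Its covolume is the
volume of the parallelepiped spanned by that basis.

If $\Lambda\cap B_R=\{0\}$, the open balls of radius $R/2$ centered at the points
of $\Lambda$ are disjoint and form a lattice packing. The efficiency of the
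packing is the proportion of $V$ that they cover. For $\Lambda$ of covolume $1$
it equals $2^{-d}\mu(B_R)$. The best efficiency in dimension $d$ is therefore
$2^{-d}c_d$, where
\[
  c_d=\sup\{\mu(B_R)\mid \Lambda\cap B_R=\{0\}
  \text{ for some lattice $\Lambda\subseteq V$ of covolume }1\}.
\]
Table~\ref{tab:bounds} lists some lower bounds on $c_d$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
Lower bound & Due to & Dimensions\\
\hline
$c_d\ge 2\zeta(d)$ & Minkowski, Hlawka \cite{Hl} & $d\ge2$\\
$c_d\ge 2(d-1)$ & Ball \cite{Ba} & $d\ge1$\\
$c_d\ge m$ & Venkatesh \cite{Ve} & $d=2\varphi(m)$\\
$c_d\ge \#G_0$ & Gargava \cite{Ga} & $d=2\dim_{\Q}D$\\
$c_d\gg d^2$ & Klartag \cite{Kl} & all $d$\\
$c_d\gg d^2\log\log d$ & Abuya, Gargava, Zhao \cite{AGZ} & infinitely many $d$\\
$c_d\gg d^2\log\log d$ & Gargava, Gr\"obner, Simkin \cite{GGS} & all large $d$\\
\hline
\end{tabular}
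\caption{Some known lower bounds on $c_d$}
\label{tab:bounds}
\end{table}

Our subject is the fourth row, which is the main theorem of \cite{Ga}. The later
rows are stronger for large $d$, and our aim is a simple proof rather than a new
record. The following statement is contained in Theorem~\ref{th:main}.

\begin{theorem*}
Suppose that $\cO$ is an order in a finite-dimensional division algebra $D$ over
$\Q$, and that $G_0$ is a finite subgroup of $D^{*}$ contained in $\cO$. Put
$d=2\dim_{\Q}D$. Then some $G_0$-symmetric lattice packing in dimension $d$ has
efficiency greater than $2^{-d}\#G_0$. In particular,
\[
  c_d>\#G_0 .
\]
\end{theorem*}

Venkatesh's bound is the case in which $D$ is the $m$th cyclotomic field and
$G_0$ is the group of $m$th roots of unity.

The proof in \cite{Ga} establishes a Siegel mean value theorem on
$SL_2(D\otimes\R)/SL_2(\cO)$ by reduction theory, deduces the bound up to an
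$\varepsilon$, and removes the $\varepsilon$ by Mahler's compactness theorem.
Gargava and Serban \cite{GS} later averaged over lifts of codes instead, using
the arithmetic of orders at split primes. For cyclotomic fields there are shorter
arguments by Autissier \cite{Au} and Moustrou \cite{Mo}, and these two are the
closest to ours.

We neither use nor reprove the mean value theorem. Our lattice is a rescaling of
\[
  \{(x,y)\in\cO^2\mid x\equiv uy \pmod{q\cO}\},
\]
where $q$ is a positive integer and $u\in\cO$. If $y$ is invertible modulo $q$,
then the point $(x,y)$ belongs to this lattice for just one class $u$, its
\emph{slope} $xy^{-1}$. A whole $G_0$-orbit has the same slope, and we only have
to find a class that is not the slope of a short vector. Two choices keep the
argument elementary. First, we scale the two coordinates unequally, so that the
relevant $y$ lie in a finite set fixed \emph{before} $q$ is chosen. They can then
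be inverted modulo $q$ by clearing denominators. Second, we count only the points
of the shell $B_R\setminus B_{R/2}$. The volume saved takes the place of the
$\varepsilon$.

Sections~\ref{se:orders} and~\ref{se:bound} contain the whole proof.
Section~\ref{se:compare} compares it with the earlier ones, says which ideas are
borrowed, and recovers the asymptotic bounds of \cite{Ga} for non-commutative
groups.

\section{Orders in division algebras}\label{se:orders}

\subsection{The Euclidean structure}

Throughout, $D$ is a division algebra of finite dimension $n$ over $\Q$. We put
$d=2n$ and $D_{\R}=D\otimes_{\Q}\R$.

\begin{definition}
An order in $D$ is a subring $\cO$ containing $1$ that is finitely generated as
an additive group and spans $D$ over $\Q$.
\end{definition}

Thus $\cO\simeq\Z^n$ is a lattice in $D_{\R}$, and every element of $D$ has a
positive integer multiple in $\cO$.

Fix an order $\cO$ and a finite subgroup $G_0$ of $D^{*}$ contained in $\cO$.
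Take any Euclidean norm $\|\cdot\|$ on $D_{\R}$ and set
$|x|^2=c\sum_{g\in G_0}\|xg\|^2$, with $c>0$ chosen so that $\cO$ has
covolume~$1$. We work in the $d$-dimensional space
\[
  V=D_{\R}^2,\qquad |(x,y)|^2=|x|^2+|y|^2 .
\]
The group $G_0$ acts on $V$ by the isometries $(x,y)\mapsto(xg,yg)$. They
preserve the lattice $\cO^2$, which has covolume~$1$.

\subsection{Slopes modulo an integer}

For a positive integer $q$, the quotient $\cO/q\cO$ is a ring with $q^n$
elements.

\begin{lemma}\label{le:slope}
Let $X\subseteq\cO^2$ be a $G_0$-stable set with $\#X<q^n\,\#G_0$. Suppose that
for every $(x,y)\in X$, the element $y$ is non-zero and is invertible in
$\cO/q\cO$. Then there is $u\in\cO$ such that no $(x,y)\in X$ satisfies
$x\equiv uy\pmod{q\cO}$.
\end{lemma}

\begin{proof}
Each $G_0$-orbit in $X$ has $\#G_0$ elements, because in the division algebra $D$
the relations $yg=y$ and $y\ne0$ force $g=1$. So there are fewer than $q^n$
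orbits. The slope map
\[
  X\to\cO/q\cO,\qquad (x,y)\mapsto xy^{-1},
\]
with the inverse taken in $\cO/q\cO$, is constant on orbits, since
$(xg)(yg)^{-1}=xy^{-1}$. Hence it misses some class. Take $u$ in that class.
\end{proof}

\section{The lower bound on packing efficiency}\label{se:bound}

\begin{theorem}\label{th:main}
Let $R>0$ satisfy $(1-2^{-d})\,\mu(B_R)<\#G_0$. Then there is a $G_0$-stable
lattice $\Lambda\subseteq V$ of covolume $1$ with $\Lambda\cap B_R=\{0\}$.

In particular $c_d\ge \#G_0/(1-2^{-d})$, and some $G_0$-stable lattice gives a
packing of efficiency greater than $2^{-d}\#G_0$.
\end{theorem}

\begin{proof}
\emph{Parameters.}
The shell $S=B_R\setminus B_{R/2}$ has volume $(1-2^{-d})\mu(B_R)<\#G_0$. Fix
$\delta\in(0,R/2)$ so small that the thicker shell
$S'=B_{R+\delta}\setminus B_{R/2-\delta}$ still has $\mu(S')<\#G_0$. Let $P$ be
the half-open parallelepiped spanned by a basis of $\cO^2$. Fix a positive
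integer $t$ so large that
\begin{equation}\label{eq:t}
  P\subseteq B_{t\delta}
  \qquad\text{and}\qquad
  t|z|\ge R\ \text{ for all } z\in\cO\setminus\{0\}.
\end{equation}
Only finitely many $y\in\cO$ satisfy $0<|y|<tR$. Choose a positive integer $N$
such that $Ny^{-1}\in\cO$ for all of them, and put
\[
  q=Nt^2+1 .
\]
Each of these $y$ is invertible in $\cO/q\cO$, because its product on either side
with $-t^2Ny^{-1}\in\cO$ is $1-q$.

\smallskip
\emph{Counting.}
Define a linear map $T:V\to V$ and a set $X$ by
\[
  T(x,y)=\Bigl(\frac{t}{q}\,x,\ \frac1t\,y\Bigr),\qquad
  X=\{(x,y)\in\cO^2\mid y\neq0,\ T(x,y)\in S\}.
\]
The map $T$ has determinant $q^{-n}$. Since $q>t^2$, we have $|Tv|\le|v|/t$ for
all $v\in V$, so $T(P)\subseteq B_\delta$. The cells $T(v+P)$ with $v\in X$
therefore lie in $S'$. They are disjoint and each has volume $q^{-n}$, so
\[
  \#X\le q^n\mu(S')<q^n\,\#G_0 .
\]
The set $X$ is $G_0$-stable, because $G_0$ preserves $S$ and commutes with $T$.
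Every $(x,y)\in X$ has $0<|y|<tR$, so $y$ is invertible in $\cO/q\cO$. Thus
Lemma~\ref{le:slope} applies to $X$ and gives an element $u\in\cO$.

\smallskip
\emph{The lattice.}
The subgroup $L=\{(x,y)\in\cO^2\mid x\equiv uy\pmod{q\cO}\}$ is $G_0$-stable. It
has index $q^n$ in $\cO^2$, being the kernel of the surjection
$(x,y)\mapsto x-uy$ onto $\cO/q\cO$. So $\Lambda=T(L)$ is a $G_0$-stable lattice
of covolume~$1$.

Suppose that $\Lambda$ has a non-zero point in $B_R$. Doubling this point for as
long as it stays in $B_R$, we reach a point $T(x,y)\in S$ with $(x,y)\in L$. If
$y\ne0$, then $(x,y)\in X$ and $x\equiv uy\pmod{q\cO}$, contrary to the choice of
$u$. If $y=0$, then $x=qz$ for some $z\in\cO\setminus\{0\}$, and
$T(x,y)=(tz,0)$ lies outside $B_R$ by \eqref{eq:t}, which is again a
contradiction. Hence $\Lambda\cap B_R=\{0\}$.

The last sentence of the theorem follows by letting $\mu(B_R)$ take the values
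strictly between $\#G_0$ and $\#G_0/(1-2^{-d})$.
\end{proof}

\begin{remark}
Writing $x=qz+uy$ and regarding vectors as columns, we see that
\[
  \Lambda=\begin{bmatrix} t & tu/q\\ 0 & 1/t\end{bmatrix}\cO^2 .
\]
So our lattice belongs to the family $SL_2(D_{\R})\,\cO^2$ in which \cite{Ga}
finds its packings. In particular, it is a free right $\cO$-module of rank~$2$.
\end{remark}

\section{Comparisons and consequences}\label{se:compare}

\subsection{Earlier proofs}

Several of our ingredients are classical. Congruence sublattices and stretched,
sheared lattices appear in the proofs of the Minkowski--Hlawka theorem by Hlawka
\cite{Hl}, Rogers \cite{Ro}, Davenport and Rogers \cite{DR} and Cassels
\cite{Ca}. Passing to the shell is a crude form of the usual restriction to
primitive vectors: $(1-2^{-d})^{-1}$ is the Euler factor at $2$ of the $\zeta(d)$
in Table~\ref{tab:bounds}. The gain from counting orbits of a symmetry group is
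exploited by Gaborit and Z\'emor \cite{GZ}, Vance \cite{Va} and Venkatesh
\cite{Ve}. The action of $G_0$ on $D_{\R}^2$ and the averaged norm are those of
\cite{Ga}.

Moustrou \cite{Mo} takes a prime ideal $\mathfrak P$ of a cyclotomic ring $\cO$
and averages over the lines in $(\cO/\mathfrak P)^2$. He uses the fact that a
non-zero vector lies on exactly one line, and he counts lattice points by their
cells as we do. Lemma~\ref{le:slope} plays the role of that fact, which depends
on the residue ring being a field. For non-commutative $D$, almost all primes
give matrix rings instead, and vectors with singular reduction have to be
controlled. Gargava and Serban \cite{GS}, building on \cite{Mo} and on Campello
\cite{Cam}, do this with the local structure of orders, reduced norms, positive
involutions and the norm--trace inequality. They then prove an averaging theorem
for balanced families of codes. In our proof the choice $q=Nt^2+1$ replaces all
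of that arithmetic. The price is a very large modulus. The complexity estimates
of \cite{Mo,GS} and the higher rank bounds of \cite{GS} are not recovered here.

Autissier \cite{Au}, working with cyclotomic fields and principally polarized
abelian varieties, uses triangular lattices with a large parameter like our $t$.
He disposes of the vectors with $y=0$ in the same way as we do. His shear ranges
over a real torus. He computes the mean number of short vectors by a change of
variables under a covering of the torus, unfolds the integral, and passes to the
limit in a Riemann sum of volumes of slices. Our argument may be viewed as a
finite counterpart of his, with Lemma~\ref{le:slope} in place of the integration.

Finally, the averaging arguments of \cite{Au,Ga,GS,Mo} all produce lattices that
come within an $\varepsilon$ of the target density. Attaining it takes a further
step, for which \cite{Ga} uses Mahler's theorem. The shell makes that step
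unnecessary.

\subsection{Non-commutative symmetry groups}

The numerical bounds in \cite{Ga} come from applying the main theorem to the
groups in Amitsur's classification \cite{Am}, so they follow equally from
Theorem~\ref{th:main}. One of those families can be treated directly.

\begin{corollary}[\cite{Ga}]\label{co:loglog}
For infinitely many $d$, there is a lattice packing in dimension $d$ of
efficiency at least $2^{-d}\cdot\frac12 d\log\log d$ on which a non-commutative
finite group acts faithfully by linear isometries.
\end{corollary}

\begin{proof}
Let $m$ be the product of the primes $p\le k$, where $k\ge3$. Regard
$\omega=e^{2\pi i/m}$ as an element of the real quaternions
$\mathbb{H}=\mathbb{C}\oplus\mathbb{C}j$. We have $j\omega=\omega^{-1}j$ and
$j^2=-1=\omega^{m/2}$. Hence $D=\Q(\omega)\oplus\Q(\omega)j$ is a
$\Q$-subalgebra of $\mathbb{H}$ of dimension $2\varphi(m)$. Being
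finite-dimensional and without zero divisors, it is a division algebra. Its order
$\Z[\omega]\oplus\Z[\omega]j$ contains the non-commutative group
$G_0=\langle\omega\rangle\cup\langle\omega\rangle j$, which has $2m$ elements.

Theorem~\ref{th:main} gives a $G_0$-stable lattice packing in dimension
$d=4\varphi(m)$ of efficiency greater than $2^{-d}\cdot 2m$. Mertens' theorem
\cite[Theorem 429]{HW} states that
$\prod_{p\le k}(1-1/p)^{-1}\sim e^{\gamma}\log k$ as $k\to\infty$, where $\gamma$
is Euler's constant. Therefore
\[
  2m=\frac d2\cdot\frac{m}{\varphi(m)}=\frac d2\,(e^{\gamma}+o(1))\log k .
\]
Also $d\to\infty$ and $d\le4k^k$, so $\log\log d\le(1+o(1))\log k$. As
$e^{\gamma}>1$, the claim holds for all large $k$.
\end{proof}

In particular, this implies the statement in \cite{Ga} that
$c_d\gg d(\log\log d)^{7/24}$ is achieved along some sequence of dimensions by
lattices with non-commutative symmetry groups.

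\end{document}
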